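\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{org}{Organisation}
\newtheorem*{con}{Conventions}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\aug}{\operatorname{aug}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rk}{\operatorname{rank}}
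\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\bsm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}

\title[Simple Slice Surfaces for Links]{Simple Slice Surfaces for Links in $4$-Manifolds with Arbitrary Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for a link in the boundary of a simply-connected $4$-manifold to bound disjoint locally flat surfaces with prescribed genera, prescribed linearly independent homology classes, and abelian fundamental group of the complement. Both the boundary $3$-manifold and the link are arbitrary. For one surface the result covers every positive genus. For $m$ surfaces it covers all genera at least $m$, and the criterion fails without a lower bound that is linear in $m$. We deduce a converse to Gilmer's inequalities for disjoint surfaces in closed $4$-manifolds, and compute topological shake genera.
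\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a simply-connected $4$-manifold. A locally flat surface in $N$ is \emph{simple} if its complement has abelian fundamental group, and we ask for which genera a given homology class has a simple representative. Lee and Wilczy\'nski \cite{LW90,LW93,LW97} answered this for closed connected surfaces when $\partial N$ is empty or consists of homology spheres; see also Hambleton--Kreck \cite{HK93}. Suppose next that $\partial N=S^3$, that $x\in H_2(N,\partial N)$ is nonzero of divisibility $d$, and that $K$ is a knot whose $d$-fold branched cover has $H_1(\Sigma_d(K))=0$. Building on the case of discs, due to Conway--Orson--Pencovitch \cite{COP}, Pencovitch \cite[Theorem~1.1]{Pen} proved that $K$ bounds a simple surface of genus $g>0$ in the class $x$ exactly when
\begin{equation}\label{eq:Pen}
b_2(N)+2g\geq\max_{0\leq j<d}\left|\sigma(N)-\frac{2j(d-j)}{d^2}\,x\cdot x+\sigma_K(e^{2\pi ij/d})\right|.
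\end{equation}
We remove the hypotheses on $\partial N$ and on the branched cover, replace the knot by a link, and allow the surface to be disconnected. The group of the complement is then no longer cyclic in general.

Assume that $Y=\partial N$ is connected and nonempty, and let $L=L_1\sqcup\dots\sqcup L_m\subset Y$ be an oriented link, where $L_i$ has $\ell_i\geq1$ components. Closed manifolds and closed surfaces reduce to this setting, as explained below. Fix classes $x_i\in H_2(N,L_i)$ with $\partial x_i=[L_i]$. A surface \emph{represents} $x=(x_1,\dots,x_m)$ if it is a disjoint union $F=F_1\sqcup\dots\sqcup F_m$ of connected surfaces with $\partial F_i=L_i$ and $[F_i]=x_i$. The first homology of its complement is then
\[
G:=\coker\bigl(H_2(N)\to\Z^m;\ a\mapsto(a\cdot x_1,\dots,a\cdot x_m)\bigr),
\]
and the $i$-th basis vector gives the class $\mu_i\in G$ of a meridian of $F_i$. We call $x$ \emph{admissible} if $x_i\cdot x_j=0$ for $i\neq j$ and the $x_i$ are linearly independent in $H_2(N,Y)$. The first condition is forced by disjointness, and the second says that $G$ is finite. Let $r_i\leq m-1$ be the minimal number of generators of $G/\langle\mu_i\rangle$. When $m=1$, admissible means nonzero in $H_2(N,Y)$, and we have $G=\Z_d$ and $r_1=0$.

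By a \emph{character} we always mean a nontrivial homomorphism $\omega\colon G\to\kk^\times$, where $\kk$ is $\C$ or a finite field. Its \emph{support} is $J=\{i\mid\omega(\mu_i)\neq1\}$. It determines local coefficients $\kk_\omega$ on the exterior $E_J\subset Y$ of $\bigcup_{i\in J}L_i$. Given genera $g_1,\dots,g_m$, define the \emph{excess} of $\omega$ by
\[
e(\omega):=n_J-\dim H_1(E_J;\kk_\omega),\qquad\text{where}\quad n_J:=b_2(N)+1+\sum_{i\in J}(2g_i+\ell_i-2).
\]
Now take any surface $F$ representing $x$, of any genera, and consider the $\omega$-twisted intersection form of the exterior of $\bigcup_{i\in J}F_i$. Put
\[
s(\omega):=\begin{cases}
\text{the absolute value of its signature}&\text{if $\kk=\C$,}\\
\text{the dimension ($0$, $1$ or $2$) of its anisotropic part}&\text{if $\kk$ is finite and $\omega^2=1$,}\\
0&\text{otherwise.}
\end{cases}
\]
This does not depend on $F$ (Lemma~\ref{lem:witt}). Finally, call a complex character \emph{critical} if its excess is zero, and let $\Gamma_J$ be the image of $\Z[G]$ under the product of the critical characters with support $J$.

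\begin{theorem}\label{thm:main}
Let $N$ be a compact, oriented, simply-connected $4$-manifold with connected boundary, let $L\subset\partial N$ be a link, and let $x$ be admissible. Suppose that $g_i>r_i$ for each $i$. Then $x$ is represented by a simple surface with genera $g_1,\dots,g_m$ if and only if the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{c1} $e(\omega)\geq s(\omega)$ for every character $\omega$.
\item\label{c2} Whenever $\Gamma_J\neq0$, the module $H_1(E_J;\Gamma_J)$ is free, and has a basis for which the Reidemeister torsion of $E_J$ over $\Gamma_J$ equals $\prod_{i\in J}(\mu_i-1)^{\ell_i}$ up to multiplication by $\pm G$.
\end{enumerate}
In particular, for connected surfaces this holds for every genus $g>0$.
\end{theorem}

The torsion is computed using the dual basis of $H_2(E_J;\Gamma_J)$. This makes sense once \ref{c1} holds, by Propositions~\ref{prop:torsion} and~\ref{prop:stable}. Condition \ref{c2} concerns only a borderline case. It is empty if there are no critical characters, which is automatic when $G$ has prime power order (Lemma~\ref{lem:excess}). It cannot be omitted in general (Example~\ref{ex:46}). In \ref{c1}, all but finitely many characteristics give nothing beyond the complex inequalities.

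For complex characters the necessity of \ref{c1} is essentially classical, and goes back to Tristram \cite{Tri}, Rokhlin \cite{Rok} and, for several surfaces, Gilmer \cite{Gil}. The inequalities over finite fields are analogous to the linking form bounds of Feller--Lewark \cite{FL} on the $\Z$-slice genus, and \ref{c2} is a relative of the Fox--Milnor condition \cite{FM}. The main content of the theorem is that there are no further obstructions. For other boundaries than homology spheres, the closest earlier work is that of Feller--Miller--Nagel--Orson--Powell--Ray \cite{FMNOPR} on spheres in knot traces, and the embedding theorem of Kasprowski--Powell--Ray--Teichner \cite{KPRT}, which concerns the case $G=0$ in our setting. Null-homologous surfaces, which we exclude, are studied in \cite{CPP}.

Connected surfaces of genus zero can be treated under a mild hypothesis, which always holds if $\partial N$ is a homology sphere. The invariant $\Arf(x)\in\Z_2$ below is defined in Section~\ref{sec:zero}, and is zero unless $x$ is characteristic.

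\begin{theorem}\label{thm:zero}
Let $N$, $L$ and $x$ be as in Theorem~\ref{thm:main}, with $m=1$ and $G=\Z_d$. Suppose that the intersection form $Q_N$ is nonzero modulo each prime dividing $d$. Then $x$ is represented by a simple surface of genus zero if and only if $\Arf(x)=0$ and conditions \ref{c1} and \ref{c2} hold with $g_1=0$.
\end{theorem}

We do not settle genus zero when $Q_N$ vanishes modulo a prime dividing $d$, nor the case of disconnected surfaces with some $g_i\leq r_i$. In the latter range the criterion of Theorem~\ref{thm:main} can fail (Example~\ref{ex:linear}).

Our overall strategy is that of \cite{LW90,LW97,COP,Pen}: find the surface in $N_k:=N\#^k(S^2\times S^2)$, split a hyperbolic form off an equivariant intersection form, and remove the stabilisations by surgery. Those papers apply the splitting theorems of Lee and Wilczy\'nski to the nonsingular form of a cyclic branched cover. Here the form is singular, the group need not be cyclic, and we have no description of the underlying module. We work instead with $\pi_2$ of the exterior, and prove a splitting theorem which needs no such description. Its proof is by localisation and strong approximation, a standard method in the arithmetic of forms; compare \cite{OM,Wall}.

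\subsection{Applications}
Twisted signatures can be computed from the $G$-signature formula \cite{Rok,CG,Gil}, in the following form. Let $S_i$ be disjoint closed surfaces in a closed $4$-manifold $Z$. Let $\omega$ be a homomorphism of finite order from the first homology of their exterior to $\C^\times$, with value $e^{2\pi\sqrt{-1}a_i}$ on a meridian of $S_i$, where $0<a_i<1$. Then the twisted signature of the exterior is
\begin{equation}\label{eq:Gsig}
\sigma(Z)-2\sum_i a_i(1-a_i)\,S_i\cdot S_i .
\end{equation}
We also use that $e(\omega)\equiv s(\omega)\bmod2$ when $\omega^2=1$, which follows from Lemmas~\ref{lem:full} and~\ref{lem:rank}. Thus over a finite field, \ref{c1} holds whenever $e(\omega)>0$.

\subsubsection{Links in the $3$-sphere}
Let $Y=S^3$ and $m=1$, and let $V$ be the Seifert matrix of a connected Seifert surface for $L$. Identify $\omega$ with the root of unity $\omega(\mu_1)$. Then $H_1(E_{\{1\}};\kk_\omega)=\coker(\omega V-V^T)$, and the exterior of the pushed-in Seifert surface in $B^4$ has twisted form $(1-\omega)V+(1-\omega^{-1})V^T$; see \cite{Viro,Ko}. Capping off with this surface and using \eqref{eq:Gsig} gives
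\[
s(e^{2\pi ij/d})=\left|\sigma(N)-\frac{2j(d-j)}{d^2}\,x\cdot x+\sigma_L(e^{2\pi ij/d})\right|.
\]
For a knot with $H_1(\Sigma_d(K))=0$, every character has excess $b_2(N)+2g>0$, so Theorem~\ref{thm:main} reduces to \eqref{eq:Pen}. For links we obtain, for example, the following.

\begin{corollary}
Let $\partial N=S^3$, let $L$ have $\ell$ components, and let $x$ have odd prime power divisibility $d$. Let $g>0$ and put $n=b_2(N)+2g+\ell-1$. Then $L$ bounds a connected simple surface of genus $g$ representing $x$ if and only if
\[
n\geq\operatorname{null}(e^{2\pi ij/d}V-V^T)+\left|\sigma(N)-\frac{2j(d-j)}{d^2}\,x\cdot x+\sigma_L(e^{2\pi ij/d})\right|\qquad\text{for }0<j<d,
\]
and $n\geq\operatorname{null}(\omega V-V^T)$ for every $d$-th root of unity $\omega\neq1$ in a finite field.
\end{corollary}

\subsubsection{Disjoint closed surfaces}
One can make the boundary of $N$ nonempty and connected by deleting a ball or neighbourhoods of arcs. Deleting a neighbourhood of an arc from $\partial N$ to a closed component $F_i$ turns it into a surface bounded by a small split unknot, and capping off reverses this. These operations change neither the group of the complement nor the nondegenerate parts of its twisted forms. So Theorem~\ref{thm:main} applies to closed surfaces too, where it gives a converse to inequalities of the type found by Gilmer \cite{Gil}.

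\begin{corollary}\label{cor:closed}
Let $N$ be closed and simply-connected, let $x_1,\dots,x_m\in H_2(N)$ be linearly independent and pairwise orthogonal, and let $g_i>r_i$. The $x_i$ are represented by disjoint closed surfaces of genera $g_i$ with simple union if and only if
\[
b_2(N)+2+\sum_{a_i\neq0}(2g_i-2)\geq\Bigl|\sigma(N)-2\sum_ia_i(1-a_i)\,x_i\cdot x_i\Bigr|
\]
for all nonzero $(a_1,\dots,a_m)\in[0,1)^m$ such that $\sum a_ix_i$ is an integral class. If $G$ is cyclic of prime power order, the same is true without the requirement that the union be simple.
\end{corollary}

\begin{proof}
The tuples $(a_i)$ correspond to the complex characters, because $Q_N$ is unimodular. Each $E_J$ is the exterior of an unlink, so $\dim H_1(E_J;\kk_\omega)=|J|-1$ for every character with support $J$. Hence $e(\omega)=b_2(N)+2+\sum_{i\in J}(2g_i-2)>0$. Only the complex inequalities in \ref{c1} remain, and \eqref{eq:Gsig} evaluates them. The last sentence follows from Lemma~\ref{lem:rank}.
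\end{proof}

\begin{example}
In $S^2\times S^2$ take $x_1=(p,q)$ and $x_2=(p,-q)$, with $p,q>0$ coprime. Each class is primitive and ordinary, so by itself it is represented by a sphere \cite{LW90}. Also $r_1=r_2=0$. Substitute $u=p(1-a_1-a_2)$ and $v=q(a_1-a_2)$ in Corollary~\ref{cor:closed}. We find that disjoint representatives of genera $g_1,g_2>0$ with simple union exist if and only if
\[
g_1+g_2\geq2\max\{uv\mid u,v\in\Z_{\geq0},\ u/p+v/q<1\}.
\]
For $(p,q)=(3,5)$ this reads $g_1+g_2\geq6$. Only the total genus matters.
\end{example}

\begin{example}\label{ex:linear}
The hypothesis $g_i>r_i$ holds if all $g_i\geq m$. It cannot be replaced by a lower bound that grows more slowly than linearly in $m$. Indeed, let $N=\#^m\C P^2$ and let $x_i$ be twice the $i$-th generator, so that $G=\Z_2^m$. The right hand sides in Corollary~\ref{cor:closed} are $\bigl|m-2|J|\bigr|\leq m$, so the inequalities hold for all positive genera. No nonzero class is orthogonal to all the $x_i$, so the second homology of the exterior of a representative is generated by $2\sum g_i$ rim tori. For a simple surface it maps onto $H_2(G)=\Z_2^{m(m-1)/2}$. The average genus is therefore at least $(m-1)/4$.
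\end{example}

\subsubsection{Knot traces}
Let $X_n(K)$ be the trace of $n$-surgery on a knot $K$, with $n\neq0$, and let $x$ generate $H_2(X_n(K))$. Then $G=\Z_{|n|}$. The minimal genus of a closed locally flat surface representing $x$ is the topological \emph{$n$-shake genus} $g^n_{\mathrm{sh}}(K)$, which was computed for $n=1$ in \cite{FMNOPR}.

Here the link exterior is $E=S^3_n(K)\#(S^1\times D^2)$. Let $\mathcal A$ be the Alexander module of $K$. If $R$ is a commutative $\Z[G]$-algebra in which $1-\mu_1$ is a unit, the Mayer--Vietoris sequence gives $H_1(E;R)\cong R\oplus(\mathcal A\otimes R)$. Hence
\[
e(\omega)=2g-\dim\mathcal A\otimes\kk_\omega .
\]
To compute $s(\omega)$, cap off a pushed-in Seifert surface with the core of the $2$-handle. This changes its exterior by twisted acyclic pieces, so the twisted form is again $(1-\omega)V+(1-\omega^{-1})V^T$.

\begin{corollary}\label{cor:shake}
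Let $|n|$ be a prime power, and put $\sigma_n:=\max_{\xi^n=1}|\sigma_K(\xi)|$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $n$ is odd, then $x$ is represented by a simple closed surface of genus $g>0$ if and only if $2g\geq\sigma_n$ and the $\Z[G]$-module $H_1(\Sigma_{|n|}(K))$ can be generated by $2g$ elements.
\item If $\mathcal A$ is cyclic, as it is for torus knots and two-bridge knots, then $g^n_{\mathrm{sh}}(K)=\sigma_n/2$ when $\sigma_n\neq0$, and $g^n_{\mathrm{sh}}(K)\leq1$ otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
Complex characters have excess $2g$, since $\Delta_K$ has no roots of prime power order. The minimal number of generators of the finite module $H_1(\Sigma_{|n|}(K))=\mathcal A\otimes\Z[G]$ is the largest value of $\dim\mathcal A\otimes\kk_\omega$ over finite fields. This proves (a). In (b) every character has positive excess when $g>0$, so Theorem~\ref{thm:main} gives the upper bounds. The lower bound is due to Tristram \cite{Tri}, and also follows from Lemma~\ref{lem:rank}.
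\end{proof}

\begin{example}\label{ex:46}
Condition \ref{c2} does not follow from \ref{c1}. Let $\zeta=e^{2\pi i/46}$. The class group of $\Z[\zeta]$ has order three, and conjugation acts on it by inversion. Choose a nonprincipal ideal $\mathfrak a$, and let $A$ be an integer matrix for multiplication by the unit $(1-\zeta)^{-1}$ on $\mathfrak a$. Then $V=\bsm0&A\\A^T-1&0\esm$ is a Seifert matrix of a knot $K$ with $\mathcal A\cong\mathfrak a\oplus\ol{\mathfrak a}^{-1}$. Take $n=46$ and $g=1$. Every character has $e(\omega)\geq0$, and $s(\omega)=0$ by the block shape of $V$, so \ref{c1} holds. However $\Gamma_{\{1\}}=\Z[\zeta]$, and $H_1(E;\Z[\zeta])$ has Steinitz class $[\mathfrak a]^2\neq1$. Thus no simple torus generates $H_2(X_{46}(K))$.
\end{example}

\begin{org}
Section~\ref{sec:prelim} relates the invariants above to surface exteriors. Section~\ref{sec:suff} deduces Theorem~\ref{thm:main} from three statements, which are proved in Sections~\ref{sec:stable}--\ref{sec:split}. Section~\ref{sec:zero} contains the proof of Theorem~\ref{thm:zero}.
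\end{org}

\begin{con}
Manifolds are topological, compact and oriented, and embedded surfaces are proper and locally flat. We use normal bundles, transversality, and smoothings away from a point as in \cite{FQ}. Torsion refers to the canonical simple homotopy type of a compact manifold \cite{KS}. We write $\Lambda=\Z[G]$, with the involution that inverts group elements, and $I$ for its augmentation ideal. Modules are finitely generated. The cyclic group of order $d$ is $\Z_d$, and the $p$-adic integers are $\wh\Z_p$.
\end{con}

\section{Preliminaries}\label{sec:prelim}

Fix $N$, $L$ and an admissible $x$. We say that a surface $F\subset N_k$ represents $x$ if $[F_i]=x_i\oplus0$ for each $i$. We write $X$ for the exterior of $F$ and $X_J$ for the exterior of $F_J:=\bigcup_{i\in J}F_i$, so that $\partial X_J=E_J\cup(F_J\times S^1)$.

\subsection{Full surfaces}
The Thom isomorphism gives an exact sequence
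\begin{equation}\label{eq:thom}
H_2(X)\to H_2(N_k)\to\Z^m\to H_1(X)\to0 .
\end{equation}
This identifies $H_1(X)$ with $G$, a loop $\partial c$ having class $\sum(c\cdot F_i)\mu_i$. In the same way $H_1(X_J)=G/\langle\mu_i\mid i\notin J\rangle$, and the map from $H_1(E_J)$ to this group depends only on $x$. This defines the local coefficients used in the introduction. If $F$ is simple, then so is $F_J$. Including $F_i$ into the exterior of the other components gives a homomorphism
\[
\phi_i\colon H_1(F_i)\to G/\langle\mu_i\rangle .
\]

\begin{definition}
A surface is \emph{full} if it is simple and every $\phi_i$ is surjective.
\end{definition}

\begin{lemma}\label{lem:full}
There are full surfaces in $N$ representing $x$, with all sufficiently large genera.
\end{lemma}

\begin{proof}
Represent the $x_i$ by connected immersed surfaces in general position, and resolve their self-intersections. Since $x_i\cdot x_j=0$, the points of $F_i\cap F_j$ can be removed in pairs by tubing $F_i$ along arcs in $F_j$. This gives an embedded representative.

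Choose a finite generating set for $\pi_1(X)$. Attaching a tube to $F_i$ along an arc that follows a loop $h$ has the effect of adding the relation that $h$ commutes with a chosen meridian of $F_i$ \cite{Boyle}. It also creates a curve on $F_i$ which $\phi_i$ sends to the class of $h$. Do this for every $i$ and every generator $h$. The chosen meridians are now central, and they normally generate $\pi_1(X)$, so the surface is full. Further tubes increase the genera and preserve fullness.
\end{proof}

\subsection{Twisted intersection forms}
We will often use that a circle bundle is acyclic with coefficients in a commutative ring in which $1-\mu$ is a unit, where $\mu$ is the holonomy of the fibre. The Witt class and Witt index of a possibly degenerate form are those of its quotient by the radical.

\begin{lemma}\label{lem:witt}
Let $\omega$ be a character with support $J$ which is complex or has order two. The Witt class of the twisted intersection form of $X_J$ is the same for all $k$ and all surfaces in $N_k$ representing $x$.
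\end{lemma}

\begin{proof}
Given $F\subset N_k$ and $F'\subset N_{k'}$, let $Z=N_k\cup_Y-N_{k'}$ and $S_i=F_i\cup-F_i'$. Then $Z$ is a stabilisation of the double of $N$, and $[S_i]$ is the double of $x_i$. The reflection of the double reverses orientation and negates doubled classes, so any two doubled classes have intersection number zero. In particular $S_i$ has a neighbourhood $S_i\times D^2$.

The character $\omega$ is defined on $X_J\cup_{E_J}-X_J'$. Its image $C$ is cyclic, so its restriction to $S_i\times\{\mathrm{pt}\}$ extends over some handlebody $H_i$ bounded by $S_i$. Thus $\omega$ extends over the closed manifold
\[
Z'=\Bigl(X_J\cup\bigcup_{i\in J}H_i\times S^1\Bigr)\cup-X_J' ,
\]
and $\sigma(Z')=\sigma(Z)=0$. As $H_i\times S^1$ and $F_i\times S^1$ are acyclic, the manifold in brackets has the same twisted form as $X_J$. By Novikov additivity, the twisted Witt class of $Z'$ is the difference of those of $X_J$ and $X'_J$. This class is a bordism invariant, and $\Omega_4^{\mathrm{STOP}}(BC)=\Omega_4^{\mathrm{STOP}}$ because $H_4(C)=0$. It therefore equals the class of the untwisted form of a simply-connected manifold of signature zero, which vanishes.
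\end{proof}

A \emph{reduction} of a complex character $\omega$ is the homomorphism $\omega'$ obtained by reducing modulo a maximal ideal of the ring $\omega(\Lambda)$. If the residue characteristic is $p$, then $\omega'$ is trivial precisely when $\omega$ has $p$-power order. Reduction cannot increase the rank of the second cellular boundary map. So for a finite complex $E$ on which $\omega$ is defined, the twisted Betti numbers satisfy
\begin{equation}\label{eq:semi}
b_1(E;\omega)-b_0(E;\omega)\leq b_1(E;\omega')-b_0(E;\omega').
\end{equation}

\begin{lemma}\label{lem:rank}
Let $F\subset N_k$ be a simple surface with genera $g_i$ representing $x$, and let $\omega$ be a character with support $J$. Then $H_*(X_J;\kk_\omega)$ is concentrated in degree two, where it has dimension $n_J+2k$, and the intersection pairing
\[
H_2(X_J;\kk_\omega)\times H_2(X_J;\kk_{\omega^{-1}})\to\kk
\]
has rank $e(\omega)+2k$. If $G$ is cyclic of prime power order and $\kk=\C$, this holds without assuming that $F$ is simple.
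\end{lemma}

\begin{proof}
An abelian group has no homology with coefficients twisted by a nontrivial homomorphism to $\kk^\times$. Hence $H_q(X_J;\kk_{\omega^{\pm1}})=0$ for $q=0,1$. In the situation of the last sentence, this vanishing follows instead from \eqref{eq:semi} with $\omega'$ trivial, because $H_1(X_J)$ is cyclic.

The boundary $\partial X_J$ is connected and $\omega$ is nontrivial on it, so the twisted homology of $(X_J,\partial X_J)$ also vanishes in degrees $0$ and $1$. By duality that of $X_J$ vanishes in degrees $3$ and $4$. The dimension in degree two is thus $\chi(X_J)=\chi(N_k)-\chi(F_J)=n_J+2k$. The adjoint of the pairing is $H_2(X_J;\kk_\omega)\to H_2(X_J,\partial X_J;\kk_\omega)$. Its cokernel is $H_1(\partial X_J;\kk_\omega)\cong H_1(E_J;\kk_\omega)$, which gives the rank.
\end{proof}

\begin{lemma}\label{lem:excess}
Assume the hypotheses of Theorem~\ref{thm:main}, or those of Theorem~\ref{thm:zero} with $g_1=0$.
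\begin{enumerate}[label=\textup{(\alph*)}]
\item Every complex character of prime power order has positive excess.
\item If there is more than one complex character of order two, each has excess at least four.
\item If \ref{c1} holds, then $1-\mu_i$ is a unit in $\Gamma_J$ for all $i\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Filling in one link component lowers a first Betti number by at most one. So if $\omega$ has $p$-power order and support $J$, then \eqref{eq:semi} gives
\[
b_1(E_J;\omega)\leq b_1(E_J;\F_p)-1\leq b_1(Y;\F_p)+\sum_{i\in J}\ell_i-1 .
\]
Since $Q_N$ presents $H_1(Y)$, it follows that
\[
e(\omega)\geq\rk(Q_N\otimes\F_p)+2+\sum_{i\in J}(2g_i-2).
\]
This proves (a). In (b) the group $G$ is not cyclic. So $r_i\geq1$ and $g_i\geq2$ for all $i$, and the same estimate applies.

For (c), every maximal ideal of $\Gamma_J$ contains the kernel of a critical character $\omega$ with support $J$. We must therefore show that each reduction $\omega'$ of $\omega$ has support $J'=J$. By (a), $\omega'$ is nontrivial. As above,
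\[
b_1(E_J;\omega)\leq b_1(E_J;\omega')\leq b_1(E_{J'};\omega')+\sum_{i\in J\setminus J'}\ell_i,
\]
so that $0=e(\omega)\geq e(\omega')+\sum_{i\in J\setminus J'}(2g_i-2)$. If $i\in J\setminus J'$, then $\omega'$ factors through $G/\langle\mu_i\rangle$, so $r_i\geq1$ and $g_i\geq2$. This would contradict $e(\omega')\geq0$.
\end{proof}

\subsection{The torsion condition}
We next express \ref{c2} in terms of a surface exterior.

\begin{proposition}\label{prop:torsion}
Assume the hypotheses of Lemma~\ref{lem:excess} and condition \ref{c1}. Let $F\subset N_k$ be a simple surface with genera $g_i$ representing $x$, and suppose that $\Gamma_J\neq0$. Then $H_*(E_J;\Gamma_J)$ is concentrated in degrees one and two, where the modules are projective of rank $n_J$ and dual under the intersection pairing. The module
\[
P_J:=H_2(X_J;\Gamma_J)/\rad
\]
is projective of rank $2k$. Condition \ref{c2} holds for $J$ if and only if $P_J$ has a basis whose Gram matrix has determinant $(-1)^k$. In particular it holds if $k=0$.
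\end{proposition}

\begin{proof}
All homology has coefficients in $\Gamma_J$, a reduced noetherian commutative ring of dimension one. Stably free modules over such a ring are free. By Lemma~\ref{lem:excess}(c), we have $H_*(E_J)\cong H_*(\partial X_J)$, and each residue field of $\Gamma_J$ gives a character with support $J$. By Lemma~\ref{lem:rank}, the chain complex of $X_J$ has homology only in degree two over each residue field. It is therefore chain equivalent to a projective module $U=H_2(X_J)$ in degree two, and $U$ is stably free of rank $n_J+2k$. By duality the sequence of the pair is
\begin{equation}\label{eq:pair}
0\to H_2(\partial X_J)\to U\xrightarrow{\Ad}U^*\to H_1(\partial X_J)\to0 ,
\end{equation}
with all other terms zero.

The fibre of $\coker(\Ad)$ at the prime ideal of a character $\omega$ has dimension $n_J-e(\omega)$. This equals $n_J$ at the minimal primes, and is at most $n_J$ at the maximal ideals by \ref{c1}. By semicontinuity it is constant, and since $\Gamma_J$ is reduced, $H_1(\partial X_J)$ is projective of rank $n_J$. So \eqref{eq:pair} splits. It follows that $U\cong H_2(\partial X_J)\oplus P_J$, where the form on $P_J$ is nonsingular of rank $2k$, and that $H_1(\partial X_J)\cong H_2(\partial X_J)^*$. In particular, $P_J$ is free if and only if $H_1(E_J)$ is free.

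Suppose that they are free, and choose bases. Give $H_2(\partial X_J)$ the dual basis, $U$ the resulting basis, and $U^*$ its dual. The torsion of \eqref{eq:pair} is then $\pm\Delta^{\pm1}$, where $\Delta=\ol\Delta$ is the Gram determinant of $P_J$. For units of $\Gamma_J$, write $a\sim b$ if $a/b=\pm hu\ol u$ with $h\in G$ and $u\in\Gamma_J^\times$. Note that $\Delta^2\sim1$ and $(\mu_i-1)^2\sim1$. Duality gives $\tau(X_J,\partial X_J)=\ol{\tau(X_J)}^{\,-1}$ up to $\pm G$, so multiplicativity of torsion \cite{Mil62,Mil66} yields
\[
\tau(\partial X_J)\sim\tau(X_J)\,\ol{\tau(X_J)}\,\Delta\sim\Delta .
\]
The boundary tori of $E_J$ have trivial torsion, and $F_i\times S^1$ has torsion $(\mu_i-1)^{-\chi(F_i)}$, where $\chi(F_i)\equiv\ell_i\bmod2$. Hence
\[
\tau(E_J)\sim\Delta\prod_{i\in J}(\mu_i-1)^{\ell_i}.
\]
We have $n_J>0$, and multiplying a basis vector of $H_1(E_J)$ by a unit $u$ changes $\tau(E_J)$ by $(u\ol u)^{\pm1}$. So \ref{c2} is equivalent to $\Delta\sim1$. If $\Delta\sim1$ and $k>0$, we can rescale a basis vector of $P_J$ to arrange that $\Delta\in\pm G$. At each critical character $\omega$ the form has rank $2k$, and signature zero by \ref{c1}. Then $\omega(\Delta)$ is a real root of unity with sign $(-1)^k$, so $\Delta=(-1)^k$. For $k=0$ the empty basis has $\Delta=1$.
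\end{proof}

\section{Sufficient Conditions}\label{sec:suff}

We now state the three remaining ingredients and prove Theorem~\ref{thm:main} from them. The first solves the problem stably.

\begin{proposition}\label{prop:stable}
If $g_i>r_i$ for all $i$, then for some $k\geq1$ there is a full surface in $N_k$ with genera $g_i$ representing $x$.
\end{proposition}

Given a full surface in $N_k$, let $M\subseteq\pi_2(X)$ be the $\Lambda$-submodule of classes whose image in $H_2(N_k)$ lies in $H_2(\#^kS^2\times S^2)=\Z^{2k}$. Let $\pi\colon M\to\Z^{2k}$ be the resulting $G$-invariant map, and let $\lambda$ be the restriction to $M$ of the equivariant intersection form. We give $\Z^{2k}$ its standard basis, with Gram matrix $H=\bsm0&1\\1&0\esm^{\oplus k}$.

\begin{proposition}\label{prop:suff}
Assume the hypotheses of Lemma~\ref{lem:excess} and conditions \ref{c1} and \ref{c2}. If $F\subset N_k$ is a full surface with genera $g_i$ representing $x$, then $(M,\lambda,\pi)$ has the following properties.
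\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{A} The map $\pi$ is onto, $\aug\lambda(v,w)=\pi(v)\cdot\pi(w)$, and $\lambda(v,v)\in\{a+\ol a\mid a\in\Lambda\}$, for all $v,w\in M$.
\item\label{B} For each character $\omega$, the pairing $\omega\circ\lambda$ has rank $2k+e_\omega$ with $e_\omega\geq0$. It has Witt index at least $k$ if $\omega$ is complex or has order two.
\item\label{C} Each complex character of order two has $e_\omega\geq1$. If there is more than one such character, each has $e_\omega\geq3$.
\item\label{D} Let $\Gamma$ be the image of $\Lambda$ under the product of the complex characters with $e_\omega=0$. If $\Gamma\neq0$, then $I\Gamma=\Gamma$ and $(M\otimes_\Lambda\Gamma)/\rad$ has a basis with Gram determinant $(-1)^k$.
\end{enumerate}
\end{proposition}

A \emph{frame} in a hermitian module is a tuple $\bv=(v_1,w_1,\dots,v_k,w_k)$ with Gram matrix $H$. It is \emph{normalised} if $\pi$ sends it to the standard basis.

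\begin{theorem}[Splitting theorem]\label{thm:split}
Let $G$ be a finite abelian group, let $(M,\lambda)$ be a hermitian $\Z[G]$-module, and let $\pi\colon M\to\Z^{2k}$ be a $G$-invariant homomorphism, with $k\geq1$. If \ref{A}--\ref{D} hold, then $M$ contains a normalised frame.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the surface exists. By Lemmas~\ref{lem:witt} and~\ref{lem:rank} with $k=0$, the number $e(\omega)$ is the rank of the pairing used to define $s(\omega)$. This gives \ref{c1}, and then Proposition~\ref{prop:torsion} gives \ref{c2}.

Conversely, assume \ref{c1} and \ref{c2}, and take $F\subset N_k$ from Proposition~\ref{prop:stable}. By Proposition~\ref{prop:suff} and Theorem~\ref{thm:split}, there is a normalised frame $(v_1,w_1,\dots,v_k,w_k)$ in $\pi_2(X)$. The map $a\mapsto a+\ol a$ is injective on $\Lambda/\{b-\ol b\}$, so these classes have vanishing reduced self-intersection numbers. Finite groups are good, and the sphere embedding theorem \cite{FQ}, in the form of \cite[Corollary~1.4]{PRT}, gives a decomposition
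\[
X\cong X'\#^k(S^2\times S^2)
\]
in which $v_t$ and $w_t$ are represented by the factors of the $t$-th summand. Surgery on the spheres representing the $v_t$ turns $N_k$ into a simply-connected manifold $N'=X'\cup\ol\nu F$. The surface $F$ is simple in $N'$, since $\pi_1(X')\cong\pi_1(X)$.

It remains to identify $N'$ with $N$. Attach $k$ trivial $2$-handles to $N\times[0,1]$ to get the standard cobordism from $N$ to $N_k$, with belt spheres in the classes $\pi(w_t)$. Then attach $3$-handles along the spheres representing the $v_t$. We obtain a simply-connected cobordism $\mathcal W$ from $N$ to $N'$ relative to $Y$. The intersection matrix of attaching spheres and belt spheres is the identity, so $\mathcal W$ is an $h$-cobordism. The $3$-handles miss $F$, which represents $x$ in the middle level. Hence $[F_i]\in H_2(N',L_i)$ and $x_i\in H_2(N,L_i)$ have the same image in $H_2(\mathcal W,L_i\times[0,1])$. By \cite[Theorem~7.1A]{FQ}, $\mathcal W$ is a product relative to $Y\times[0,1]$. This gives a homeomorphism $N'\to N$ which is the identity on $Y$ and sends $[F_i]$ to $x_i$. The image of $F$ is the required surface.
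\end{proof}

\section{Stable Embedding}\label{sec:stable}

We prove Proposition~\ref{prop:stable} by stable ambient surgery, a technique of Freedman--Kirby \cite{FK} that is also used in \cite{LW90,COP}.

Let $\gamma\subset F_i$ be a simple closed curve, with normal vector field $\eta$ in $F_i$. Let $D$ be a generically immersed disc in $N_k$ bounded by $\gamma$, leaving $F$ along a normal vector field $\xi$. Write $W(D)\in\Z$ for the obstruction to extending $\eta$ to a nowhere zero normal vector field on $D$. Complete $\xi$ to a normal framing $(\xi,\xi^\perp)$ of $F$ along $\gamma$. The disc determines a spin structure on $TN_k|_\gamma$, and hence, by way of the framing $(\eta,\xi,\xi^\perp)$, a spin structure on $\gamma$. This is the bounding one exactly when $W(D)$ is even.

\begin{lemma}\label{lem:compress}
Let $F\subset N_k$ be a simple surface representing $x$. Suppose that $\gamma\subset F_i$ is nonseparating, that the interior of $D$ misses $F$, and that $W(D)$ is even. Then surgery on $F$ along $\gamma$ can be performed in $N_{k+1}$, and gives a simple surface representing $x$.
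\end{lemma}

\begin{proof}
Let $\gamma'\subset X$ be the push-off of $\gamma$ along $\xi$, framed by $(\eta,\xi,\xi^\perp)$. Pushing the double points of $D$ off its boundary gives an embedded disc in $X$ bounded by $\gamma'$. Surgery on $\gamma'$ takes place in a ball around this disc, and as $W(D)$ is even, it adds a summand $S^2\times S^2$. The ball misses $F$, so $F$ is simple and represents $x$ in $N_{k+1}$.

The annulus between $\gamma$ and $\gamma'$, together with a disc $D^2\times\{\mathrm{pt}\}$ in the new $D^2\times S^2$, gives an embedded disc $D_0$ with $D_0\cap F=\gamma$ and $W(D_0)=0$. Compress $F$ along $D_0$ to obtain a homologous surface $F'$. The sphere $\{\mathrm{pt}\}\times S^2$ misses $F$ and meets $D_0$ once, so removing $D_0$ does not change the group of the complement of $F$. A neighbourhood of $F\cup D_0$ is also a neighbourhood of the union of $F'$ and an arc, and removing an arc does not change the group either. Thus $F'$ is simple.
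\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Start with a full surface of large genera from Lemma~\ref{lem:full}. It suffices to show that if $F\subset N_k$ is full and $F_i$ has genus $h\geq r_i+2$, then this genus can be lowered by one in $N_{k+1}$, keeping the surface full.

Choose a subsurface $T_0\subset F_i$ of genus $h$ with connected boundary. The restriction of $\phi_i$ to $H_1(T_0)$ lifts to $\Z^{r_i}$, so it vanishes on the orthogonal complement of some $r_i$ classes. Any $r$ elements of a unimodular symplectic lattice lie in a unimodular sublattice of rank at most $2r$. Indeed, the first is a multiple of a member of a symplectic pair, and one continues with the projections of the others to the complement of that pair. All symplectic automorphisms of $H_1(T_0)$ are induced by homeomorphisms. So there is a subsurface $T\subset T_0$ of genus two, with connected boundary, such that $\phi_i$ vanishes on $H_1(T)$.

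Pushing $T$ off $F$ along a normal vector field $\xi$ gives a map $H_1(T)\to\langle\mu_i\rangle\subseteq G$. After twisting $\xi$ by a suitable class in $H^1(T;\Z)$, this map is zero. Since $\pi_1(X)=G$ and $T$ is homotopy equivalent to a wedge of circles, the push-off is then null-homotopic in $X$. A null-homotopy gives a spin structure on $TN_k|_T$, and hence, using $(\xi,\xi^\perp)$, one on $T$. The associated quadratic form on $H_1(T;\F_2)=\F_2^4$ vanishes on some nonzero class. So there is a nonseparating simple closed curve $\gamma\subset T$ with the bounding spin structure \cite{Joh}. Restricting the null-homotopy to $\gamma$ gives a disc to which Lemma~\ref{lem:compress} applies.

The image of $\phi_i$ is generated by curves outside $T$. The classes of these curves, and of curves on the other components, are computed by intersection numbers which the compression does not change. So the new surface is full.
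\end{proof}

\section{The Form on the Exterior}\label{sec:form}

Here we prove Proposition~\ref{prop:suff}. Fullness enters through the following lemma.

\begin{lemma}\label{lem:onto}
Let $F\subset N_k$ be a full surface representing $x$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every class in $H_2(N_k)$ orthogonal to all the $[F_i]$ comes from $\pi_2(X)$.
\item For each character $\omega$ with support $J$, the map $M\otimes_\Lambda\kk_\omega\to H_2(X_J;\kk_\omega)$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:thom}, a class as in (a) lifts to $H_2(X)$. There is an exact sequence $\pi_2(X)\to H_2(X)\to H_2(G)=\bigwedge^2G$. For a curve $\gamma\subset F_i$, the rim torus $\gamma\times S^1$ is null-homologous in $N_k$ and maps to $\pm\phi_i(\gamma)\wedge\mu_i$. These elements generate $\bigwedge^2G$, because the $\phi_i$ are onto and the $\mu_i$ generate $G$. So we can add rim tori to the lift to make it spherical.

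For (b), factor the map as
\[
M\otimes\kk_\omega\to\pi_2(X)\otimes\kk_\omega\to H_2(X;\kk_\omega)\to H_2(X_J;\kk_\omega).
\]
The first map is onto because $G$ acts trivially on $\pi_2(X)/M$. The second has cokernel $H_2(G;\kk_\omega)=0$. The cokernel of the third embeds in
\[
H_2(X_J,X;\kk_\omega)\cong\bigoplus_{i\notin J}H_0(F_i;\kk_\omega).
\]
This is zero, since for $i\notin J$ the character $\omega$ factors through $G/\langle\mu_i\rangle$ and $\phi_i$ is onto.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:suff}]
The map $\pi$ is onto by Lemma~\ref{lem:onto}(a), and the augmentation of $\lambda$ is the ordinary intersection form. A class $v\in M$ has even self-intersection in $N_k$, so an immersed sphere representing it has even normal Euler number. The element $\lambda(v,v)$ is the sum of this number and an element $a+\ol a$, where $a$ counts the double points. This proves \ref{A}.

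The maps in Lemma~\ref{lem:onto}(b) for $\omega$ and $\omega^{-1}$ preserve the pairings. Hence $\omega\circ\lambda$ has the same nondegenerate quotient as the twisted pairing of $X_J$, and $e_\omega=e(\omega)$ by Lemma~\ref{lem:rank}. If $\omega$ is complex or has order two, Lemma~\ref{lem:witt} shows that the Witt index is $k+\frac12(e(\omega)-s(\omega))$. So \ref{B} follows from \ref{c1}, while \ref{C} follows from Lemma~\ref{lem:excess}(a) and (b).

The element $1-\mu_i$ is a unit in $\Gamma_J$ for $i\in J$, by Lemma~\ref{lem:excess}(c), and is zero for $i\notin J$. The kernels of the maps $\Lambda\to\Gamma_J$ are therefore pairwise comaximal, so $\Gamma=\prod_J\Gamma_J$ and $I\Gamma=\Gamma$. We saw in the proof of Proposition~\ref{prop:torsion} that the chain complex of $X_J$ over $\Gamma_J$ is equivalent to a projective module in degree two. So Lemma~\ref{lem:onto}(b) shows that $M\otimes\Gamma_J\to H_2(X_J;\Gamma_J)$ is onto modulo each maximal ideal, and hence onto. Thus $(M\otimes\Gamma_J)/\rad\cong P_J$, and \ref{D} follows from \ref{c2} and Proposition~\ref{prop:torsion}.
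\end{proof}

\section{The Splitting Theorem}\label{sec:split}

In this section we prove Theorem~\ref{thm:split}. We construct frames $p$-adically and rationally, and then move the rational frame into $M$.

By \ref{A}, the map $\pi$ vanishes on the radical of $\lambda$. Any lift of a normalised frame in $M/\rad$ is a normalised frame in $M$, so we may assume that $\lambda$ is nondegenerate. Then $M$ is a lattice in
\[
V:=M\otimes\Q=V_1\oplus\bigoplus_\omega V_\omega ,
\]
where $\omega$ runs over the complex characters up to Galois conjugacy. The map $\pi$ identifies $V_1$ isometrically with $\Q^{2k}$. Each $V_\omega$ is a nondegenerate space of dimension $2k+e_\omega$. It is symmetric over $\Q$ if $\omega$ has order two, and hermitian over a CM cyclotomic field otherwise. A subscript $p$ denotes the tensor product with $\wh\Z_p$.

To \emph{rescale} a frame by a unit $u$ is to replace $(v_1,w_1)$ by $(uv_1,\ol u^{-1}w_1)$. This is effected by an isometry of determinant $u/\ol u$. On a symmetric component, that isometry has spinor norm $u$. For a frame $\bv$ in $V$ or $V_p$, project $\bv$ to the components $V_\omega$ with $e_\omega=0$, and let $\delta(\bv)$ be the determinant of the result with respect to the basis in \ref{D}. Comparing Gram determinants shows that $\delta(\bv)\ol{\delta(\bv)}=1$. If $\Gamma=0$, statements about $\delta$ are vacuous.

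\begin{lemma}\label{lem:local}
For every prime $p$, the module $M_p$ contains a normalised frame $\bv_p$ with $\delta(\bv_p)=1$.
\end{lemma}

\begin{proof}
The ring $\Lambda_p$ is a product of complete local rings, which the involution permutes. Call the product over an orbit a \emph{block}. We work in one block $R$ at a time, and write $\mathfrak r$ for its Jacobson radical.

We first recall a form of Hensel's lemma. Suppose that a tuple $\bv$ has Gram matrix $A=H+B+B^*$, where $B$ has entries in an ideal $\mathfrak a=\ol{\mathfrak a}\subseteq\mathfrak r$. We can write $A=A_0+A_0^*$. The tuple $(1-BH)\bv$ then has Gram matrix $H+B_1+B_1^*$, where
\[
B_1=-BH(B+B^*)+BHA_0HB^*
\]
has entries in $\mathfrak a^2$. Iterating, we converge to a frame congruent to $\bv$ modulo $\mathfrak a$.

The augmentation factors through one block, the principal block, and there $IR\subseteq\mathfrak r$. Lift the standard basis of $\Z^{2k}$ to $M$, and let $A$ be the Gram matrix of the lift. By \ref{A}, the entries of $A-H$ lie in $I$ and the diagonal entries have the form $b+\ol b$. Then $2\aug(b)=0$, so $b\in I$. Thus $A-H=B+B^*$ with $B$ over $I$, and taking $\mathfrak a=IR$ gives a normalised frame over the principal block.

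For any other block, $R/\mathfrak r$ is one of the following:
\begin{enumerate}[label=(\roman*)]
\item a product of two finite fields interchanged by the involution;
\item a finite field with nontrivial involution;
\item the field $\F_p$, with $p$ odd, on which $G$ acts by a character of order two.
\end{enumerate}
In cases (i) and (ii), nondegenerate hermitian forms are classified by their rank. So in all three cases \ref{B} provides a frame modulo $\mathfrak r$. Lift it, and let $A$ be the Gram matrix of the lift. In each case there is some $c\in R$ with $c+\ol c=1$, and we apply Hensel's lemma with $B=c(A-H)$. Combining the blocks gives a normalised frame in $M_p$.

It remains to correct $\delta\in\Gamma_p^\times$. The principal block maps to zero in $\Gamma_p$, by Nakayama's lemma and $I\Gamma=\Gamma$. Let $R$ be a block with nonzero image $R'$ in $\Gamma_p$. Modulo its radical, $R'$ agrees with $R/\mathfrak r$. We claim that we can arrange for $u=c+\ol\delta\,\ol c$ to be a unit for some $c\in R'$. In case (i) take $c=(1,0)$. In case (ii) use the linear independence of the identity and the involution of the residue field. In case (iii) we have $\delta\equiv\pm1$ modulo the radical. After interchanging $v_1$ and $w_1$ in this block if necessary, $\delta\equiv1$, and we take $c=1$. Now $\ol u=\delta u$, so rescaling by a unit of $R$ that lifts $u$ makes $\delta=1$ in $R'$.
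\end{proof}

\begin{lemma}\label{lem:rational}
The space $V$ contains a normalised frame $\bv$ with $\delta(\bv)=1$.
\end{lemma}

\begin{proof}
In $V_1$ take the standard basis. Each $V_\omega$ contains a frame at every finite place by Lemma~\ref{lem:local}, and at every infinite place by \ref{B}. If its Witt index were less than $k$, then by Witt cancellation its anisotropic part would be isotropic at every place. This contradicts the Hasse--Minkowski theorem for the quadratic form $\lambda(v,v)$ over the fixed field of the involution. So $V_\omega$ contains a frame. If $e_\omega=0$, then $V_\omega$ is hermitian over a CM field by \ref{C}, and by Hilbert's Theorem~90 we can rescale so that $\delta=1$.
\end{proof}

Consider the algebraic group over $\Q$ given, after restriction of scalars, by
\[
\mathbf G=\prod_{\omega^2\neq1}\SU(V_\omega)\times\prod_{\omega^2=1}\Spin(V_\omega).
\]
It acts on $V$ by isometries which are the identity on $V_1$.

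\begin{lemma}\label{lem:adelic}
There is a normalised frame $\bv$ in $V$ such that, for every prime $p$, some element of $\mathbf G(\Q_p)$ carries $\bv$ into $M_p$.
\end{lemma}

\begin{proof}
Take $\bv$ from Lemma~\ref{lem:rational}. Let $S$ be a finite set of primes, containing those that divide $2|G|$, such that $\bv$ lies in $M_p$ for $p\notin S$. For $p\in S$ take $\bv_p$ from Lemma~\ref{lem:local}. By Witt's extension theorem there is an isometry $h_p$ of $V_p$ with $h_p\bv=\bv_p$. It is the identity on $(V_1)_p$. We need its other components to have determinant one and, in the symmetric case, trivial spinor norm. We are free to precompose $h_p$ with an isometry of $\bv^\perp$, whose $\omega$-component has dimension $e_\omega$.

If $e_\omega=0$, the determinant is one because $\delta(\bv)=\delta(\bv_p)$. If $e_\omega>0$, we make it one by multiplying an anisotropic vector of $\bv^\perp$ by a scalar of norm one. If $\omega$ has order two and $e_\omega\geq3$, we can also correct the spinor norm. Indeed, the rotations of a nondegenerate quadratic space of dimension at least three over $\Q_p$ realise every spinor norm \cite[91:6]{OM}.

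By \ref{C}, the only case left is that there is exactly one complex character $\varepsilon$ of order two. Let $\theta_p\in\Q_p^\times/(\Q_p^\times)^2$ be the spinor norm of $h_p$ on that component. Choose $c\in\Q^\times$, equal up to sign to a product of primes in $S$, such that $c\theta_p$ is represented by a unit $t_p\in\wh\Z_p^\times$ for all $p\in S$. Choose the sign so that $t_2\equiv1\bmod4$. There are units $u_p\in\Lambda_p$ with
\[
u_p=\ol u_p,\qquad\aug(u_p)=1,\qquad\varepsilon(u_p)=t_p .
\]
For odd $p$, let $u_p$ be $t_p$ in the block through which $\varepsilon$ factors, which is not principal, and $1$ in the other blocks. For $p=2$, choose $z\in G$ of $2$-power order with $\varepsilon(z)=-1$, and put
\[
u_2=1+\tfrac{t_2-1}{4}\,(2-z-z^{-1}).
\]
This is a unit, since $z$ maps to $1$ in every residue field of $\Lambda_2$.

Rescale $\bv_p$ by $u_p$, and rescale the $\varepsilon$-component of $\bv$ by $c$. All the frames remain normalised, and $\bv_p$ remains in $M_p$. For $p\notin S$ the frame $\bv$ remains in $M_p$, because $c$ is a $p$-adic unit and the idempotent of $\varepsilon$ lies in $\Lambda_p$. Composing $h_p$ with the two rescalings leaves its determinants unchanged, and replaces $\theta_p$ by $t_p\theta_pc^{-1}$, which is trivial. So $h_p$ now lifts to $\mathbf G(\Q_p)$.
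\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $\mathbb A_f$ denote the finite ad\`eles of $\Q$. The strong approximation theorem \cite[Theorem~7.12]{PR} says that the rational points of a simply-connected semisimple $\Q$-group are dense in its $\mathbb A_f$-points, provided that no $\Q$-simple factor has a compact group of real points. This applies to $\mathbf G$. Indeed, each $V_\omega$ is isotropic as $k\geq1$, and the symmetric components have dimension at least three by \ref{C}.

Take $\bv$ from Lemma~\ref{lem:adelic}. It lies in $M_p$ for almost all $p$, so the set
\[
\{(h_p)\in\mathbf G(\mathbb A_f)\mid h_p\bv\text{ lies in }M_p\text{ for all }p\}
\]
is nonempty. It is open, being invariant under left multiplication by the open subgroup that stabilises $\prod_pM_p$. It therefore contains some $h\in\mathbf G(\Q)$. The normalised frame $h\bv$ lies in $V$ and in every $M_p$, and hence in $M$.
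\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Genus Zero}\label{sec:zero}

Finally we prove Theorem~\ref{thm:zero}. Let $m=1$, so that every simple surface is full. The class $x$ is \emph{characteristic} if $a\cdot x\equiv a\cdot a\bmod2$ for all $a\in H_2(N)$, and \emph{ordinary} otherwise. In the characteristic case, a surface $F\subset N_k$ representing $x$ carries the Freedman--Kirby quadratic form $q_F$ on $H_1(F;\F_2)$ \cite{FK}, \cite[Section~2]{COP}. In the notation of Section~\ref{sec:stable}, it is given by
\[
q_F(\gamma)=W(D)+D\cdot F\bmod2,
\]
where $D\cdot F$ counts interior intersections.

\begin{definition}
If $x$ is characteristic and $q_F$ vanishes on every component of $L$, let $\Arf(x)$ be the Arf invariant of the form induced by $q_F$ on the quotient of $H_1(F;\F_2)$ by the boundary classes. In all other cases put $\Arf(x)=0$.
\end{definition}

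\begin{lemma}\label{lem:arf}
The invariant $\Arf(x)$ does not depend on $k$ or on $F\subset N_k$.
\end{lemma}

\begin{proof}
Let $x$ be characteristic. Given two surfaces, form $S=F\cup-F'\subset Z$ as in the proof of Lemma~\ref{lem:witt}. The group $H_2(Z)$ is generated by $H_2(N)$, the doubles of classes in $H_2(N,Y)$, and the homology of the $S^2\times S^2$ summands. Doubled classes pair trivially with each other, so $S$ is characteristic and $S\cdot S=0$. The form $q_S$ restricts to $q_F$ and $q_{F'}$, which therefore agree on the components of $L$. If they vanish there, then the sum of their Arf invariants is $\Arf(q_S)$. By the topological Freedman--Kirby formula \cite{FK,LW90},
\[
\Arf(q_S)\equiv\ks(Z)+\tfrac18(\sigma(Z)-S\cdot S)\equiv0\bmod2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
A surface of genus zero gives $\Arf(x)=0$, and \ref{c1} and \ref{c2} are necessary as before. For the converse it suffices to find a simple surface of genus zero representing $x$ in some $N_k$ with $k\geq1$. Proposition~\ref{prop:suff} and the rest of the proof of Theorem~\ref{thm:main} then apply unchanged.

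By Proposition~\ref{prop:stable} there is a simple surface $F\subset N_k$ of genus one representing $x$. We claim that some nonseparating simple closed curve $\gamma\subset F$ bounds a disc $D$ with $W(D)+D\cdot F$ even. If $x$ is ordinary, take any such curve and any disc, and if necessary add to the disc a sphere whose class $a$ has $a\cdot a+a\cdot x$ odd. If $x$ is characteristic and $q_F$ is nonzero on a component of $L$, take either a given nonseparating curve or its band sum with a parallel of that component. In the remaining case $\gamma$ exists because $\Arf(x)=0$.

A boundary twist changes both $W(D)$ and $D\cdot F$ by one, so we may assume that $D\cdot F=0$ and that $W(D)$ is even. The push-off of $\gamma$ along $D$ is then null-homologous in $X$, and hence null-homotopic. So there is a disc $D'$ with interior disjoint from $F$ which agrees with $D$ near $\gamma$. The class of $D\cup-D'$ is orthogonal to $[F]$. By Lemma~\ref{lem:onto}(a), we can change $D'$ by an element of $\pi_2(X)$ to make this class zero. Then $W(D')\equiv W(D)\bmod2$, and Lemma~\ref{lem:compress} gives a simple surface of genus zero in $N_{k+1}$.
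\end{proof}

\begin{thebibliography}{FMN{\etalchar{+}}21}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[Boy88]{Boyle} J.~Boyle, \emph{Classifying $1$-handles attached to knotted surfaces}, Trans. Amer. Math. Soc. \textbf{306} (1988), 475--487.

\bibitem[CG78]{CG} A.~Casson and C.~Gordon, \emph{On slice knots in dimension three}, Proc. Sympos. Pure Math. \textbf{32}, Part 2, Amer. Math. Soc., 1978, 39--53.

\bibitem[COP25]{COP} A.~Conway, P.~Orson, and M.~Pencovitch, \emph{Simply slicing knots}, arXiv:2507.00431.

\bibitem[CPP22]{CPP} A.~Conway, L.~Piccirillo, and M.~Powell, \emph{$4$-manifolds with boundary and fundamental group $\Z$}, arXiv:2205.12774.

\bibitem[FL19]{FL} P.~Feller and L.~Lewark, \emph{Balanced algebraic unknotting, linking forms and surfaces in three- and four-space}, arXiv:1905.08305.

\bibitem[FMN$^+$21]{FMNOPR} P.~Feller, A.~N. Miller, M.~Nagel, P.~Orson, M.~Powell, and A.~Ray, \emph{Embedding spheres in knot traces}, Compos. Math. \textbf{157} (2021), 2242--2279.

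\bibitem[FM66]{FM} R.~Fox and J.~Milnor, \emph{Singularities of $2$-spheres in $4$-space and cobordism of knots}, Osaka J. Math. \textbf{3} (1966), 257--267.

\bibitem[FK78]{FK} M.~Freedman and R.~Kirby, \emph{A geometric proof of Rochlin's theorem}, Proc. Sympos. Pure Math. \textbf{32}, Part 2, Amer. Math. Soc., 1978, 85--97.

\bibitem[FQ90]{FQ} M.~Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem[Gil81]{Gil} P.~Gilmer, \emph{Configurations of surfaces in $4$-manifolds}, Trans. Amer. Math. Soc. \textbf{264} (1981), 353--380.

\bibitem[HK93]{HK93} I.~Hambleton and M.~Kreck, \emph{Cancellation of hyperbolic forms and topological four-manifolds}, J. Reine Angew. Math. \textbf{443} (1993), 21--47.

\bibitem[Joh80]{Joh} D.~Johnson, \emph{Spin structures and quadratic forms on surfaces}, J. London Math. Soc. (2) \textbf{22} (1980), 365--373.

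\bibitem[KPRT22]{KPRT} D.~Kasprowski, M.~Powell, A.~Ray, and P.~Teichner, \emph{Embedding surfaces in $4$-manifolds}, arXiv:2201.03961.

\bibitem[KS77]{KS} R.~Kirby and L.~Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies \textbf{88}, Princeton University Press, 1977.

\bibitem[Ko89]{Ko} K.~H. Ko, \emph{A Seifert-matrix interpretation of Cappell and Shaneson's approach to link cobordisms}, Math. Proc. Cambridge Philos. Soc. \textbf{106} (1989), 531--545.

\bibitem[LW90]{LW90} R.~Lee and D.~Wilczy\'nski, \emph{Locally flat $2$-spheres in simply connected $4$-manifolds}, Comment. Math. Helv. \textbf{65} (1990), 388--412.

\bibitem[LW93]{LW93} R.~Lee and D.~Wilczy\'nski, \emph{Representing homology classes by locally flat $2$-spheres}, $K$-Theory \textbf{7} (1993), 333--367.

\bibitem[LW97]{LW97} R.~Lee and D.~Wilczy\'nski, \emph{Representing homology classes by locally flat surfaces of minimum genus}, Amer. J. Math. \textbf{119} (1997), 1119--1137.

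\bibitem[Mil62]{Mil62} J.~Milnor, \emph{A duality theorem for Reidemeister torsion}, Ann. of Math. (2) \textbf{76} (1962), 137--147.

\bibitem[Mil66]{Mil66} J.~Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. \textbf{72} (1966), 358--426.

\bibitem[O'M63]{OM} O.~T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem[Pen26]{Pen} M.~Pencovitch, \emph{Simple slice surfaces}, arXiv:2609.22924.

\bibitem[PR94]{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[PRT20]{PRT} M.~Powell, A.~Ray, and P.~Teichner, \emph{The $4$-dimensional disc embedding theorem and dual spheres}, arXiv:2006.05209.

\bibitem[Rok71]{Rok} V.~A. Rokhlin, \emph{Two-dimensional submanifolds of four-dimensional manifolds}, Funct. Anal. Appl. \textbf{5} (1971), 39--48.

\bibitem[Tri69]{Tri} A.~G. Tristram, \emph{Some cobordism invariants for links}, Proc. Cambridge Philos. Soc. \textbf{66} (1969), 251--264.

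\bibitem[Vir73]{Viro} O.~Ya. Viro, \emph{Branched coverings of manifolds with boundary, and invariants of links. I}, Math. USSR Izv. \textbf{7} (1973), 1239--1256.

\bibitem[Wal70]{Wall} C.~T.~C. Wall, \emph{On the classification of hermitian forms. I. Rings of algebraic integers}, Compositio Math. \textbf{22} (1970), 425--451.

\end{thebibliography}

\end{document}
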